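\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Optimal time for generating Ising gates and cluster states in coupled microcavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to a constant factor, the shortest time in which the state-dependent forces of strongly driven two-level atoms can generate a cluster state in a chain of $N$ coupled microcavities. For atom-cavity coupling $g$, photon hopping rate $J$ and error $\epsilon$ per site, this time is asymptotically of order $(g^2J)^{-1/3}\min\{N,\ln(1/\epsilon)/\ln\ln(1/\epsilon)\}^{2/3}$, whereas the usual detuned scheme takes a time proportional to $1/\epsilon$. The optimum is reached by adding local $\pi$ pulses to a constant drive, and we prove that no choice of force waveforms does better. On every array of bounded degree, the same method gives an exactly nearest-neighbor Ising gate in time $O(N^{2/3})$ for any state of the cavities.
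\end{abstract}

\maketitle

Arrays of coupled microcavities have been studied for two decades as a setting for many-body physics with light \cite{Hartmann06,Greentree,Angelakis07}. Their geometry can be designed, and each site can be reached by its own control field. The photons that couple neighboring atoms, however, belong to a band of extended modes. They also couple distant atoms, and they can remain entangled with the atoms when an operation ends.

Both effects matter for quantum information processing. A nearest-neighbor Ising gate turns a product state into a cluster state \cite{Briegel}, the resource for one-way computation \cite{Raussendorf}, and several cavity-array schemes aim at this state \cite{Hartmann07,Kay,Li,Lin}. Li, Gong and Guo \cite{Li} showed that strongly driven two-level atoms in far-detuned cavities suffice. Their interaction has nearest-neighbor form only to leading order in the inverse detuning, so accuracy is paid for with time. Lin \emph{et al.} \cite{Lin} obtained a faster gate on resonance, using one echo sequence for all atoms. Multifrequency drives can shape photon-mediated couplings in the dispersive regime \cite{Douglas,Hung}. The same problem arises for trapped ions, where work on large crystals has produced local gates and crosstalk estimates \cite{Zhu,Landsman}, echo sequences of $2^n$ segments that suppress residual motion \cite{Duan}, multiqubit pulse designs \cite{Grzesiak,Peleg,Orozco}, and a description of the couplings accessible to global drives \cite{Kyprianidis}. To our knowledge, the least time needed for a given accuracy in a large cavity array has not been determined.

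In this paper we find that time for a chain, in the strong-driving model of Ref.~\cite{Li} with arbitrary waveforms. It is
\begin{equation}
T_{\min}\asymp\frac{\min\{N,\ell\}^{2/3}}{(g^2J)^{1/3}},\qquad
\ell=\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}.
\label{main}
\end{equation}
Here $\asymp$ denotes upper and lower bounds with absolute constants. They hold once $\min\{N,\ell\}$ exceeds a threshold that depends only on $g/J$ and the cavity temperature. The case $\epsilon=0$, $\ell=\infty$ is included, so an exact gate takes a time sublinear in $N$. We construct the pulses on any array of bounded degree and then prove the lower bound. We also show that a waveform common to all atoms needs a time of order at least $\epsilon^{-1/2}$, and that the error of the strong-driving approximation is bounded uniformly in $N$.

Consider $N$ cavities on a connected graph with adjacency matrix $A$ and maximum degree $z$. Each holds an atom with states $|g_j\rangle$, $|e_j\rangle$ and raising operator $S_j^+=|e_j\rangle\langle g_j|$. The atoms, the cavities and a laser with Rabi frequency $\Omega$ are resonant. In the laser frame the Hamiltonian of Ref.~\cite{Li} is ($\hbar=1$)
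\begin{equation}
H=\sum_{j,k}h_{jk}a_j^\dag a_k+\sum_j\Big[\Omega Z_j+\frac g2Z_j(a_j+a_j^\dag)+\frac g2Y_jP_j\Big],
\label{full}
\end{equation}
where $h=JA$ with $J>0$, $Z_j=S_j^++S_j^-$, $Y_j=i(S_j^--S_j^+)$ and $P_j=i(a_j-a_j^\dag)$. Under strong driving the last term averages out \cite{Solano}; we bound its effect below. In the frame of the drive there remains
\begin{equation}
H_{\rm eff}=\sum_{j,k}h_{jk}a_j^\dag a_k+\sum_jZ_j\big[f_j(t)a_j^\dag+f_j^*(t)a_j\big],\qquad |f_j(t)|\le\frac g2 .
\label{eff}
\end{equation}
An instantaneous $\pi$ pulse about $Y_j$ reverses $Z_j$. In the frame that follows such pulses, $f_j=(g/2)s_j(t)$ with $s_j=\pm1$, and our scheme uses only these forces. A cavity detuning $\delta$, as in Ref.~\cite{Li}, corresponds to $f_j=(g/2)e^{i\delta t}$. The minimum in Eq.~(\ref{main}) is over all measurable complex $f_j$ allowed by Eq.~(\ref{eff}).

All $Z_j$ are conserved, so the Magnus series stops at second order, as for geometric phase gates \cite{Sorensen}. Up to free cavity evolution and a global phase, the propagator over $[0,T]$ is
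\begin{equation}
U=D\Big(\sum_jZ_j\beta_j\Big)\exp\Big(-i\sum_{j<k}\Theta_{jk}Z_jZ_k\Big).
\label{U}
\end{equation}
Here $D$ is the $N$-mode displacement operator. With $\mathbf u_j$ the unit vector of site $j$,
\begin{align}
\beta_j&=-i\varphi_j(h)\mathbf u_j,\qquad \varphi_j(\nu)=\int_0^Tf_j(t)e^{i\nu t}dt,\label{beta}\\
\Theta_{jk}&={\rm Im}\int_0^T\!dt\int_0^t\!dt'\,\big[f_j^*(t)f_k(t')+f_k^*(t)f_j(t')\big]\big(e^{-ih(t-t')}\big)_{jk}.\label{Theta}
\end{align}
The target is $U_0=\exp(-i\sum_{j<k}\theta_{jk}Z_jZ_k)$, where $|\theta_{jk}|\le\pi/4$ on edges and $\theta_{jk}=0$ otherwise. If $\theta_{jk}=\pi/4$ on all edges, $U_0$ is a product of controlled-phase gates up to rotations about the $Z_j$. It then takes $|g_1\cdots g_N\rangle$ to the cluster state \cite{Briegel}.

We measure the error through the stabilizers $K_j=U_0X_jU_0^\dag$ of the target state, where $X_j=|g_j\rangle\langle g_j|-|e_j\rangle\langle e_j|$. The error is at most $\epsilon$ if $(1-\langle K_j\rangle)/2\le\epsilon$ for every $j$. The fidelity is then at least $1-N\epsilon$. Since $X_j$ reverses $Z_j$, the composition law of displacements gives
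\begin{equation}
U^\dag K_jU=X_jD(2Z_j\beta_j)\exp\Big(-2iZ_j\sum_{k\ne j}\Delta_{jk}Z_k\Big),
\label{stab}
\end{equation}
with $\Delta_{jk}=\Theta_{jk}-\theta_{jk}+{\rm Im}\,\beta_j^\dag\beta_k$. For thermal cavities with $\bar n$ photons each, it follows that
\begin{align}
\langle K_j\rangle&=e^{-2(2\bar n+1)\|\beta_j\|^2}\prod_{k\ne j}\cos2\Delta_{jk},\label{K}\\
\frac{1-\langle K_j\rangle}{2}&\le(2\bar n+1)\|\beta_j\|^2+\sum_{k\ne j}\Delta_{jk}^2 .\label{Kbound}
\end{align}
In the far-detuned chain the neighbor angle is $g^2JT/2\delta^2$ to leading order, and the second-neighbor angle is smaller by a factor $J/\delta$. Thus $\epsilon$ is at least of order $(J/\delta)^2$, and $T=\pi\delta^2/2g^2J$ is at least of order $J/g^2\epsilon$.

Two cavities illustrate what pulses can do. For $f_j=(g/2)s$ and $f_k=(g/2)\tilde s$, Eq.~(\ref{Theta}) becomes the symmetric bilinear form
\begin{equation}
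B_{jk}(s,\tilde s)=-\frac{g^2}{4}\iint s(t)\tilde s(t')\big[\sin(h|t-t'|)\big]_{jk}\,dt\,dt' .
\label{B}
\end{equation}
Let both atoms be flipped at the times $T/2\pm t_1$. The modes have frequencies $\pm J$, and both displacements vanish when $2\sin Jt_1=\sin(JT/2)$. Integration then gives
\begin{equation}
\Theta_{12}=\frac{g^2}{J^2}\Big[2\sin\Big(\frac{JT}{2}-Jt_1\Big)-\frac{JT}{2}\Big]\simeq\frac{g^2JT^3}{96},
\end{equation}
where the last form holds for small $JT$. With the values $g=0.1\,{\rm ns}^{-1}$ and $J=0.02\,{\rm ns}^{-1}$ of Ref.~\cite{Li}, the angle is $\pi/4$ at $T\approx74$~ns. A single link at the detuning $\delta=1\,{\rm ns}^{-1}$ used there needs about $7.9\,\mu$s.

For many cavities we must also cancel the unwanted couplings. Choose a range $R\ge1$, and an integer $n\ge2R$ such that no ball of radius $R$ has more than $n$ sites. Put
\begin{equation}
\tau=7\Big(\frac{n^2}{g^2J}\Big)^{1/3},\qquad
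\lambda=\frac{ezJ\tau}{n}=7ez\Big(\frac{J^2}{g^2n}\Big)^{1/3},
\label{tau}
\end{equation}
and take $n$ large enough that $\lambda\le1/2$. Divide the edges into $\chi\le z+1$ sets, each consisting of disjoint edges \cite{Vizing}. Each set is entangled in one stage of length $\tau$, so $T=\chi\tau$. In every stage we require of every atom that
\begin{equation}
\int_0^\tau s_j(t)\,t^p\,dt=0,\qquad p=0,\dots,n,
\label{moments}
\end{equation}
where time is counted from the start of the stage. Conditions of this kind are familiar from Uhrig's decoupling sequence \cite{Uhrig}.

We first draw the consequences of Eq.~(\ref{moments}). Let $(VF)(t)=\int_0^tF(t')dt'$, and use the norm and scalar product of $L^2[0,\tau]$ for functions of time. If $F$ is orthogonal to all polynomials of degree less than $n$, then
\begin{equation}
\|V^pF\|\le(e\tau/n)^p\|F\|\qquad\mbox{for all }p\ge0.
\label{volterra}
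\end{equation}
Indeed, the normalized Legendre polynomials obey $V\mathcal P_l=b_{l+1}\mathcal P_{l+1}-b_l\mathcal P_{l-1}$ for $l\ge1$, with $b_l=\tau/(2\sqrt{4l^2-1})$. Hence $V$ maps the closed span of the degrees $l\ge m\ge1$ into that of the degrees $l\ge m-1$, with norm at most $2b_m\le\tau/m$. For $p\le n$, iteration gives the factor $\tau^p(n-p)!/n!$, and $n!/(n-p)!\ge(n!)^{p/n}\ge(n/e)^p$. For $p>n$, we have $\|V^p\|\le\tau^p/p!\le(e\tau/n)^p$. This proves Eq.~(\ref{volterra}).

Let $s$ be a sign function satisfying Eq.~(\ref{moments}), and put $F=(g/2)Vs$. Then $F(\tau)=0$, Eq.~(\ref{volterra}) applies to $F$, and
\begin{equation}
\|F\|^2\le\frac{\tau^2}{n^2}\,\frac{g^2\tau}{4}<\frac{86}{J}.
\label{Fup}
\end{equation}
For two such functions, we expand the sine in Eq.~(\ref{B}) and integrate once by parts:
\begin{equation}
B_{jk}(s,\tilde s)=\sum_{p\ {\rm odd}}(-1)^{(p-1)/2}(h^p)_{jk}\big[\langle F,V^{p-1}\tilde F\rangle+\langle\tilde F,V^{p-1}F\rangle\big].
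\label{series}
\end{equation}
Suppose that $s$ has at most $3n$ intervals of constant sign. On an interval of length $t$, the function $F$ has slope $\pm g/2$ and contributes at least $g^2t^3/48$ to $\|F\|^2$. By convexity, $\|F\|^2\ge g^2\tau^3/(432n^2)=343/(432J)$. For neighbors $j,k$ we have $h_{jk}=J$ and $0\le(h^p)_{jk}\le J(zJ)^{p-1}$, so
\begin{equation}
B_{jk}(s,s)\ge2J\|F\|^2\Big(1-\frac{\lambda^2}{1-\lambda^2}\Big)\ge\frac43\cdot\frac{343}{432}>\frac\pi4 .
\label{enough}
\end{equation}
Thus every such sequence produces a large enough angle, wherever its pulses fall. We are free to use the pulse times to remove all other couplings.

Two classical theorems provide the pulse times. Let $v_1,\dots,v_m$ be bounded, measurable, real functions on $[0,\tau]$.

(a) There is a function $s=\pm1$ with at most $m$ sign changes such that $\int sv_i\,dt=0$ for all $i$. This is the Hobby--Rice theorem \cite{Hobby}.

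(b) For each $c\in[-1,1]$ there is a function $\sigma=\pm1$ with at most $2m+2$ sign changes such that $\int\sigma v_i\,dt=c\int v_i\,dt$ for all $i$.

Statement (b) follows from the Stromquist--Woodall theorem \cite{Stromquist}: given $m+1$ nonatomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $m+1$ intervals has measure $\alpha$ in each. We apply it with $\alpha=(1+c)/2$ to the normalizations of $dt$ and $(C+v_i)dt$, where $C>\sup_{i,t}|v_i(t)|$, and let $\sigma=1$ on that union and $-1$ elsewhere.

We assign the sequences of a stage one pair at a time. The idea of treating earlier pulses as linear constraints on later ones is due to Grzesiak \emph{et al.} \cite{Grzesiak}. Let $(j,k)$ be the next pair, and let $l$ run over the sites already assigned. By (a), choose $s_j$ to satisfy Eq.~(\ref{moments}) and
\begin{equation}
\begin{aligned}
B_{jl}(s_j,s_l)&=0\quad\mbox{for }l\mbox{ within distance }R\mbox{ of }j,\\
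B_{kl}(s_j,s_l)&=0\quad\mbox{for }l\mbox{ within distance }R\mbox{ of }k.
\end{aligned}
\label{constraints}
\end{equation}
There are at most $(n+1)+2(n-1)=3n-1$ conditions, so Eq.~(\ref{enough}) holds for $s_j$. Hence $c=\theta_{jk}/B_{jk}(s_j,s_j)$ lies in $[-1,1]$.

Next put $s_k=\sigma s_j$. We choose $\sigma$ by (b), applied to $s_j$ times each of the following functions: the monomials in Eq.~(\ref{moments}), the kernels of the functionals $B_{kl}(\cdot,s_l)$ in Eq.~(\ref{constraints}), and the kernel of $B_{kj}(\cdot,s_j)$. The value of each functional on $s_k$ is then $c$ times its value on $s_j$. Therefore $s_k$ satisfies Eq.~(\ref{moments}), it is decoupled from the earlier sites within distance $R$, and $B_{jk}(s_j,s_k)=\theta_{jk}$. A site without a partner is assigned by (a) alone, omitting the second line of Eq.~(\ref{constraints}). Every atom has at most $9n$ intervals of constant sign per stage. Within the stage, all angles up to distance $R$ are exactly as prescribed.

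It remains to bound what is left over. The entry $(h^p)_{jk}$ vanishes when $p$ is less than the distance from $j$ to $k$, and the row sums of $h^p$ are at most $(zJ)^p$. Equations (\ref{volterra})--(\ref{series}) therefore give, in each stage,
\begin{equation}
\sum_{k:\ {\rm dist}(j,k)>R}|B_{jk}(s_j,s_k)|\le172z\sum_{p>R}\lambda^{p-1}\le344z\lambda^R .
\label{far}
\end{equation}
Let $\beta_j^{(a)}$ be the contribution of stage $a$ to $\beta_j$. In the Taylor expansion of Eq.~(\ref{beta}) about the start of the stage, the powers $h^p$ with $p\le n$ drop out. The matrix with columns $\beta_j^{(a)}$ thus has operator norm at most
\begin{equation}
\frac{g\tau}{2}\sum_{p>n}\frac{(zJ\tau)^p}{p!}\le\frac{g\tau}{2}\lambda^n\equiv b.
\end{equation}
Using $g^2\tau^2\lambda=343ezn$, $n\lambda^{n-1}\le1$ and $n\ge2R$, we find $b^2\le234z\lambda^{2R}$. Two stages $a>a'$ add the cross term ${\rm Im}[\beta_j^{(a)\dag}\beta_k^{(a')}+\beta_k^{(a)\dag}\beta_j^{(a')}]$ to $\Theta_{jk}$. Regarded as vectors in $k$, all these terms together with ${\rm Im}\,\beta_j^\dag\beta_k$ have Euclidean norm at most $2\chi^2b^2$. Equation (\ref{Kbound}) now bounds the error by
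\begin{equation}
(2\bar n+1)\chi^2b^2+\big(344z\chi\lambda^R+2\chi^2b^2\big)^2\le C_z(2\bar n+1)\lambda^{2R},
\label{error}
\end{equation}
where $C_z$ depends only on $z$.

On a $d$-dimensional cubic lattice, take $R=\lceil2\ell\rceil$ and $n=(2R+1)^d$. Then $\lambda\propto n^{-1/3}$ and $\lambda^{2R}=\epsilon^{4d/3+o(1)}$ as $\epsilon\to0$. For small $\epsilon$ the error is therefore below $\epsilon$, for all $N$, with
\begin{equation}
T=O\big((g^2J)^{-1/3}\ell^{2d/3}\big).
\label{upperd}
\end{equation}

The gate can also be made exact on any graph. Take $R=N$ and $n\ge2N$, still with $\lambda\le1/2$. Add to Eq.~(\ref{moments}) the conditions $\int s_j\cos\omega t\,dt=\int s_j\sin\omega t\,dt=0$ for every eigenvalue $\omega$ of $h$. The number of conditions is at most $(n+1)+2(N-1)+2N\le3n-1$, so the construction goes through. Now every $\beta_j^{(a)}$ vanishes and no pair is out of range. Hence $U=U_0$ for every state of the atoms and cavities. For large $N$ we may take $n=2N$, which gives
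\begin{equation}
T\le7(z+1)\Big(\frac{4N^2}{g^2J}\Big)^{1/3}.
\label{exact}
\end{equation}
Equations (\ref{upperd}) and (\ref{exact}) establish the upper bound in Eq.~(\ref{main}).

We next show that these times are optimal for a chain. Let arbitrary forces produce the cluster state with error at most $\epsilon$. Let $j,k$ be neighbors, each of which has some site at distance $n-1$, and suppose that $n\ln n\le\ln(1/\epsilon)$. We claim that, for $n$ above a threshold depending only on $g/J$ and $z$,
\begin{equation}
T>\frac1{6z}\Big(\frac{n^2}{g^2J}\Big)^{1/3}.
\label{lower}
\end{equation}
The reason is that small residual displacements require the force spectra to be small far beyond the photon band, and forces of high frequency couple the atoms weakly.

Suppose that Eq.~(\ref{lower}) fails. Extending the forces by zero, we may take $T$ equal to its right side. Equation (\ref{K}) implies
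\begin{equation}
\|\beta_j\|^2,\ \|\beta_k\|^2\le2\epsilon,\qquad
\big|\sin\big(2\Theta_{jk}+2\,{\rm Im}\,\beta_j^\dag\beta_k\big)\big|\ge1-2\epsilon .
\label{need}
\end{equation}
Put $\rho=n/(4ezT)$. Then $\rho/J=(3/2e)(ng^2/J^2)^{1/3}$, so $\rho\ge2zJ$ for large $n$. Let $Q$ be the Taylor polynomial of $\varphi_j$ of degree $n-1$ at zero. For real $\nu$ we have $|\varphi_j(\nu)-Q(\nu)|\le(gT/2)(e|\nu|T/n)^n$. Since $\|h\|\le zJ$,
\begin{equation}
\|Q(h)\mathbf u_j\|\le\sqrt{2\epsilon}+\frac{gT}{2}\Big(\frac{ezJT}{n}\Big)^n .
\end{equation}

Let $q_0,\dots,q_{n-1}$ be the orthonormal polynomials for the norm $\|q(A)\mathbf u_j\|$. If $q$ is monic of degree $r<n$, the vector $q(A)\mathbf u_j$ has the entry $(A^r)_{lj}\ge1$ at a site $l$ at distance $r$ from $j$. Hence the $q_r$ exist and their leading coefficients have modulus at most one. Their zeros lie in $[-z,z]$, so $|q_r(\nu/J)|\le(2\rho/J)^r$ for $|\nu|\le\rho$. Expanding $Q$ in this basis gives $|Q(\nu)|\le(2\rho/J)^n\|Q(h)\mathbf u_j\|$. Consequently
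\begin{equation}
|\varphi_j(\nu)|\le\sqrt{2\epsilon}\,(2\rho/J)^n+gT2^{-n}\le(1+gT)2^{-n}\equiv\xi,\qquad|\nu|\le\rho .
\label{gap}
\end{equation}
The last inequality holds for large $n$, because $\sqrt\epsilon\le n^{-n/2}$ and $\rho/J\propto n^{1/3}$. The same bound holds for $\varphi_k$.

Fourier transformation of Eq.~(\ref{Theta}) gives $\Theta_{jk}=[\Phi(h)]_{jk}$, where
\begin{equation}
\Phi(\omega)=\frac1\pi\,{\rm P.V.}\!\int\frac{w(\nu)}{\nu-\omega}\,d\nu,\qquad w={\rm Re}\,\varphi_j^*\varphi_k .
\label{hilbert}
\end{equation}
As $j\ne k$, we have $|\Theta_{jk}|\le\max_{|\omega|\le zJ}|\Phi(\omega)-\Phi(0)|$. We split the integral at $|\nu|=\rho$.

For $|\nu|\le\rho$, Eq.~(\ref{gap}) and $|\varphi_j'|,|\varphi_k'|\le gT^2/4$ give $|w|\le\xi^2$ and $|w'|\le\xi gT^2/2$. Subtracting $w(\omega)$ in the numerator bounds this part of the principal value by $\rho gT^2\xi+\xi^2\ln3$, which tends to zero as $n\to\infty$. For $|\nu|>\rho$ we use $|(\nu-\omega)^{-1}-\nu^{-1}|\le2zJ/\rho^2$, together with the Parseval bound $\int|w|\,d\nu\le\pi g^2T/2$. The result is
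\begin{equation}
|\Theta_{jk}|\le\frac{zJg^2T}{\rho^2}+o(1)=\frac{16e^2}{216}+o(1)<0.6 .
\end{equation}
Since $0.6<\pi/4$ and $\epsilon\le n^{-n}$, this contradicts Eq.~(\ref{need}) and proves Eq.~(\ref{lower}). For an open or periodic chain we may take $n=\lfloor\min\{N/2,\ell\}\rfloor$. This completes the proof of Eq.~(\ref{main}).

The exact gate is also optimal in higher dimensions. Take a periodic cubic lattice whose side $M$ is an odd prime, so that $N=M^d$. Its eigenvalues $2J\sum_i\cos(2\pi m_i/M)$ with $1\le m_1<\dots<m_d\le(M-1)/2$ are distinct, because the primitive $M$th roots of unity are linearly independent over the rationals. Their number $n$ is of order $N$. If $\epsilon=0$, then $\varphi_j$ and $\varphi_k$ vanish at all of them, since plane waves have no nodes. The interpolation remainder formula gives $|\varphi_j(\nu)|\le(gT/2)(2\rho T)^n/n!\le\xi$ for $|\nu|\le\rho$. The rest of the proof is unchanged, so Eq.~(\ref{exact}) has the right order on these lattices. For approximate gates on large lattices with $d\ge2$, a gap remains between the lower bound $\ell^{2/3}$ and the upper bound $\ell^{2d/3}$.

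Site-dependent control is essential for these speeds. Suppose that all atoms of an infinite chain feel the same force, as they do for the global drives of Refs.~\cite{Li,Lin}. By Eq.~(\ref{hilbert}), the angle at distance $r$ is $\Theta_r=\pi^{-1}\int|\varphi|^2G_r\,d\nu$, with the lattice Green function
\begin{equation}
G_r(\nu)=\begin{cases}
x^{r+1}/[J(1-x^2)], & \nu=J(x+1/x),\ |x|<1,\\
-\sin(r\vartheta)/(2J\sin\vartheta), & \nu=2J\cos\vartheta .
\end{cases}
\end{equation}
Inside the band, $|G_r|\le r/2J$ and the density of states is at least $1/(2\pi J)$. The band therefore contributes at most $r\|\beta_j\|^2$ to $|\Theta_r|$. Let $\hat\Theta_r$ be the contribution from outside the band. The Cauchy--Schwarz inequality gives
\begin{equation}
(\hat\Theta_1-\hat\Theta_3)^2=\Big(\frac1{\pi J}\int_{|\nu|>2J}x^2|\varphi|^2d\nu\Big)^2\le\frac{g^2T}{2J}\,\hat\Theta_3 .
\end{equation}
If $\|\beta_j\|$, $\Theta_1-\pi/4$ and $\Theta_3$ are all $O(\sqrt\epsilon)$, then $T$ is at least of order $J/(g^2\sqrt\epsilon)$, whatever the waveform.

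We now check the strong-driving approximation for our sequences, by integration by parts as in Ref.~\cite{Burgarth}. In the frame of the pulses and the drive, Eq.~(\ref{full}) becomes $H_{\rm eff}+W$. Here $W=(g/2)\sum_lY_l(t)P_l$, and the two nonzero entries of $Y_l(t)$ carry the phases $\exp(\pm2i\Omega\int_0^ts_l\,dt')$. By Eq.~(\ref{moments}), this frame coincides with the laser frame at time $T$, after a final $\pi$ pulse where needed. Each interval of constant sign contributes at most $1/\Omega$ to the norm of $\int Y_l\,dt$. Hence $\Lambda(t)=\int_0^tW\,dt'=(g/2)\sum_ly_l(t)P_l$, with atomic operators obeying $\|y_l\|\le9\chi n/\Omega$.

Let $\mathcal K(t)$ be $K_j$ evolved backward from $T$ to $t$ under $H_{\rm eff}$. In the true evolution $d\langle\mathcal K\rangle/dt=i\langle[W,\mathcal K]\rangle$, so $W$ changes the final value of $\langle K_j\rangle$ by
\begin{equation}
i\big\langle[\Lambda(T),K_j]\big\rangle+\int_0^T\Big\langle\big[[H_{\rm eff},\Lambda],\mathcal K\big]+\big[W,[\Lambda,\mathcal K]\big]\Big\rangle\,dt .
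\label{rwa}
\end{equation}
As in Eq.~(\ref{stab}), $\mathcal K=X_jD(Z_j\gamma)\exp(iZ_j\sum_{l\ne j}c_lZ_l)$. The row and column sums of $|(e^{-iht})_{jl}|$ are at most $e^{zJT}$. Thus the weights $\eta_l=|\gamma_l|+|c_l|+\delta_{jl}$, with $c_j=0$, have a sum bounded independently of $N$.

Conjugation by $\mathcal K$ changes the operators of site $l$ by terms of order $\eta_l$ that involve only site $l$ and atom $j$. The commutators in Eq.~(\ref{rwa}) are therefore sums of products of $\mathcal K$, bounded atomic operators and at most two photon operators. The coefficients are of order $\eta_l/\Omega$ or $\eta_l\eta_{l'}/\Omega$, with a bounded number of terms for each $l$ or $(l,l')$. By the Cauchy--Schwarz inequality, each product has expectation at most a constant times $1+\max_l\langle a_l^\dag a_l\rangle$. The Heisenberg equation $\dot a_l=-i\sum_kh_{lk}a_k-igS_l^-$ gives $\langle a_l^\dag a_l\rangle^{1/2}\le\sqrt{\bar n}+gTe^{zJT}$. A finite drive thus adds at most $C/\Omega$ to the error, where $C$ depends on $g$, $J$, $z$, $n$ and $\bar n$, but not otherwise on $N$.

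For experiments, the gain lies in the coherent errors and in the shorter exposure to atomic decay. Cavity decay at a rate $\kappa$ remains. For initially empty cavities, it reduces the fidelity at first order by $\kappa\sum_j\int\|\alpha_j\|^2dt$, where $\alpha_j(t)$ is the field driven by atom $j$. The field generated within a stage is $-i\sum_p(-ih)^p\mathbf u_j(V^pF_j)(t)$, and its squared norm integrates to at most $4\|F_j\|^2$. By Eq.~(\ref{Fup}) the loss per site is $O(\kappa/J)$, however small the coherent error. The detuned scheme has a loss of the same order, since it holds an occupation of order $g^2/\delta^2$ for a time of order $\delta^2/g^2J$.

Our results concern scaling, and the constants are conservative: the condition $\lambda\le1/2$ requires $n\ge(14ez)^3J^2/g^2$. Each atom needs $O(n)$ pulses, which we have taken to be instantaneous. We have proved that suitable pulse times exist, but have not given an efficient algorithm for finding them. The lower bounds apply to Eq.~(\ref{eff}). They do not cover measurements, modulation of the hopping, or rotations that change the coupling axis during the gate.

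To conclude, local $\pi$ pulses allow strongly driven two-level atoms in coupled microcavities to realize an exactly nearest-neighbor Ising gate in time $O(N^{2/3})$. In a chain of any length they produce a cluster state with error $\epsilon$ per site in time $O([\ln(1/\epsilon)/\ln\ln(1/\epsilon)]^{2/3})$, compared with order $1/\epsilon$ for the detuned scheme. For a chain, the smaller of these two times is optimal among all force waveforms.

\end{document}
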